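\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\lev}{\mathit{lev}}

\begin{document}

\title{Tight Sensitivity Bounds for the Burrows--Wheeler Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number $r$ of runs in the Burrows--Wheeler transform (BWT) determines the size of many indexes for repetitive texts. However, $r$ can grow when the text is edited or reversed, or when its alphabet is reordered. For texts of length $n$, the growth factor was known to be $O(\log r\log n)$, and to reach $\Omega(\log n)$ for some texts with $r=O(1)$.

In this paper we determine the worst case as a function of both $n$ and $r$. After one edit, the number of runs is $O(r\log n/\log r)$, and this is tight even for binary texts. In particular, an edit changes $r$ by only a constant factor when $r\ge n^\epsilon$. We also prove that an edit adds $O(\sqrt n)$ runs, matching a known lower bound. Then, we show that reversal and alphabet reordering yield $\Theta(\min\{n,r\log n\})$ runs in the worst case. The upper bounds use a two-level scheme resembling that of the ReLZ compressor.
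\end{abstract}

\section{Introduction}

The Burrows--Wheeler transform~\cite{BW} underlies a large family of compressors and text indexes. On repetitive texts it has few runs of equal symbols, and pattern occurrences can be located in space proportional to the number $r$ of these runs~\cite{GNP}.

Since $r$ serves as a measure of repetitiveness, one would like it to be stable under changes that do not affect how repetitive a text is. Three such changes arise in practice: texts are edited, bidirectional indexes also store the BWT of the reversed text, and the order of the alphabet is arbitrary.

The best upper bounds for all three come from the work of Kempa and Kociumaka~\cite{KK}. They proved that the reverse of a text of length $n$ has $O(r\log r\max\{1,\log\frac{n}{r\log r}\})$ runs.\footnote{All logarithms are in base 2.} From their results, Akagi et al.~\cite{AFI} derived the bound $O(r\log r\log n)$ for an edit, and Bentley et al.~\cite{BGT} derived $O(r\log^2 n)$ for alphabet reordering.

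On the other side, Giuliani et al.~\cite{G21} found texts with $r=O(1)$ whose reverses have $\Omega(\log n)$ runs. They left open the gap between the ratios $\log n$ and $\log^2 n$; see also the recent account in~\cite{SF}. Bannai et al.~\cite{B26} showed that reversal can add $\Theta(n)$ runs. For edits, Giuliani et al.~\cite{G25} gave texts with $r=O(1)$ in which $r$ grows by a factor $\Theta(\log n)$, and other texts in which it grows by $\Theta(\sqrt n)$ runs. They asked whether the factor $\Omega(\log n)$ is possible when $r=\omega(1)$, and whether the bound $O(r\log r\log n)$ is tight.

In this paper we settle these questions. For texts of length at most $n$ with at most $r$ runs, where $r$ exceeds an absolute constant, the worst cases are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Operation & Runs afterwards & Theorems\\
\hline
One edit & $\Theta(r\log n/\log r)$ & \ref{thm:edit} and \ref{thm:editlb}\\
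Reversal & $\Theta(\min\{n,r\log n\})$ & \ref{thm:rev} and \ref{thm:revlb}\\
Alphabet reordering & $\Theta(\min\{n,r\log n\})$ & \ref{thm:rev} and \ref{thm:revlb}\\
\hline
\end{tabular}
\end{center}
Thus the worst reversal ratio is $\Theta(\log n)$, and both questions of~\cite{G25} have negative answers when $r=\omega(1)$. The worst-case effect of an edit decreases as $r$ grows, although the previous bound increased. We also prove that the additive $\Theta(\sqrt n)$ of~\cite{G25} is the worst possible. For alphabet size $\sigma$, our bound for reversal and reordering improves to $O(r\log\frac{2\sigma n}{r})$. We do not prove that this refinement is tight for every $\sigma$.

Our method resembles ReLZ, the compressor of Kosolobov, Valenzuela, Navarro, and Puglisi~\cite{ReLZ}. It first parses the text against a reference. It then treats the result as a short sequence of metasymbols, on which an otherwise too expensive procedure becomes affordable. Our proofs have a similar shape. For an edit, the reference is the unedited text, which accounts for all rotations except those starting shortly before the edit. At a suitable scale these rotations span only $O(\sqrt r)$ metasymbols, so we can afford to examine every pair of metasymbols. One such round handles a range of lengths of ratio $\sqrt r$, which explains the denominator $\log r$. For reversal, the reference consists of $O(r)$ strings, each parsed into $O(\log n)$ phrases.

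Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:two} develops the two levels. The upper bounds are proved in Sections~\ref{sec:edit} and~\ref{sec:rev}, and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Strings are cyclic: we extend $T[1,n]$ periodically in both directions, and \emph{substrings} are those of the extension. The \emph{row} $i$ is the rotation $T[i]T[i+1]\cdots$, and its \emph{label} is $T[i-1]$. The BWT lists the labels of the $n$ rows in the lexicographic order of the rows, and $r(T)$ is its number of runs. If $T$ ends with a \emph{sentinel}, a unique smallest symbol, this is the usual suffix-based BWT. Our upper bounds therefore cover both conventions.

We write $T^R$ for the reverse of $T$. A string is \emph{primitive} if it is not a proper power, in which case its rows are distinct. A power of $U$ has $r(U)$ runs.

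Two rows are \emph{adjacent} if they are consecutive in the sorted order. The \emph{depth} of an adjacent pair is the length of its longest common prefix. A \emph{boundary} is an adjacent pair with different labels, so there are $r(T)-1$ boundaries. The rows with a given prefix form an interval of the sorted order. Deleting a row never increases the number of runs, and decreases it by at most two.

Let $d_m$ be the number of distinct substrings of length $m$, and put $s_m=d_{m+1}-d_m$. Then $s_m$ is the number of adjacent pairs of depth $m$. It is also the sum, over all substrings $W$ of length $m$, of the number of labels in the interval of $W$ minus one. These intervals are disjoint, so
\begin{equation}\label{eq:s}
s_m\le r(T)-1\quad\text{for all }m\ge0.
\end{equation}

\section{Two-Level Parsing}\label{sec:two}

In this section and the next, $T=XA$ and $T'=XB$, where $|B|\le1$ and $A$ is arbitrary. Up to rotation, this covers insertions, substitutions, and the deletion of any substring. Put $n=\max\{2,|T|,|T'|\}$ and $r=\max\{2,r(T)\}$. Rows and the numbers $s_m$ refer to $T'$ unless stated otherwise.

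We may assume that $T'$ is primitive. Indeed, if $T'$ is a proper power of a primitive string $U$, then $X$ contains all rotations of $U$, all but one together with their labels. In that case $r(T')=r(U)\le r(T)+2$.

The first level uses $T$ as a reference. Call a row \emph{$m$-copied} if its label and its first $m$ symbols lie inside $X$. At most $m+1$ rows are not $m$-copied, and their starting positions are cyclically consecutive.

\begin{lemma}\label{lem:ref}
(a) Choose a set of rows, and for each chosen row $i$ a number $m_i$ such that $i$ is $m_i$-copied. Suppose that any two chosen rows $i,j$ differ within their first $\min\{m_i,m_j\}$ symbols. Then their labels, in sorted order, form at most $r(T)$ runs.

(b) We have $s_0\le r$. For each $m\ge1$, some $\ell\in[m,2m)$ has $s_\ell\le2r$.
\end{lemma}
\begin{proof}
In (a), the rows of $T$ with the same starting positions have the same labels and the same relative order. For (b), \eqref{eq:s} shows that $T$ has at most $1+m(r-1)$ substrings of length $m$. At most $m$ substrings of $T'$ of that length do not occur inside $X$. Hence $d_m\le1+mr$ in $T'$, which gives $s_0\le r$ and $s_m+\cdots+s_{2m-1}\le 2mr$.
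\end{proof}

The second level groups the starting positions into metasymbols and shows that each pair of metasymbols contributes only a constant. Its first step is a folklore fact on periods, also used in~\cite{KK}.

\begin{lemma}\label{lem:meta}
Let $\ell\ge1$, and let $I$ and $J$ be intervals of $x$ and $y$ starting positions, with $x,y\le|T'|$. Let $F\subseteq I\times J$ be a set of pairs of rows that have different labels and a common prefix of length at least $\ell$. If every row belongs to at most two pairs, then $|F|=O((1+x/\ell)(1+y/\ell))$.
\end{lemma}
\begin{proof}
Cut $I$ and $J$ into metasymbols of at most $g=\max\{1,\lfloor\ell/5\rfloor\}$ consecutive positions. It suffices to prove $|F|\le8$ when $I$ and $J$ are single metasymbols. This is clear for $g=1$, so assume $5g\le\ell$.

Call a row \emph{periodic} if its label followed by its first $4g$ symbols has a period at most $2g$. The two rows of a pair cannot both be periodic. Otherwise, let $Z$ be their common prefix of length $4g$, and let $cZ$ and $c'Z$ have periods $p,q\le2g$. Then $c=Z[p]=Z[p+q]=Z[q]=c'$, although the labels differ.

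Among the rows of $I$ that occur in pairs, all but the two leftmost are periodic. To see this, take $(i_1,j_1),(i_2,j_2)\in F$ and $i\in I$ with $i_1<i_2<i$. The shifts $j_1-i_1$ and $j_2-i_2$ differ, since otherwise the match starting at $i_1$ would make the labels of $i_2$ and $j_2$ equal. Both matches cover $T'[i-1,i+4g-1]$. This string thus occurs at two distinct positions at distance less than $2g$, so row $i$ is periodic.

The same holds for $J$. Therefore every pair contains one of four fixed rows, and $|F|\le8$.
\end{proof}

\section{Edit Upper Bound}\label{sec:edit}

The two levels control the copied rows and the remaining rows separately. We must still count the boundaries that arise when the two lists are interleaved. The next lemma does so by moving every row one position to the left. This separates rows with different labels, yet it leaves the two lists almost unchanged.

\begin{lemma}\label{lem:window}
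For $1\le\ell<H$, the number of boundaries of $T'$ with depth in $[\ell,H)$ is $O(r+s_\ell+s_H+(H/\ell)^2)$.
\end{lemma}
\begin{proof}
The \emph{class} of a row is \emph{far} if it is $H$-copied, and \emph{near} otherwise. A \emph{bucket} is a maximal interval of sorted rows sharing their first $\ell$ symbols, and a \emph{cell} is one sharing their first $H$ symbols. A cell is \emph{mixed} if it has two different labels. There are at most $s_H$ mixed cells, and their numbers of distinct labels sum to at most $2s_H$.

We cut the buckets into segments in two rounds. First, we cut before and after each mixed cell. Second, consider each resulting segment that is not a mixed cell. Whenever two rows of it are consecutive within their class and have different labels, we cut just before the later one.

Let $\kappa$ be the number of cuts. The first round makes at most $2s_H$. To count the cuts caused by far rows, choose one far row from every non-mixed cell that has one. Each such cut gives a label change between consecutive chosen rows, so there are at most $r$ by Lemma~\ref{lem:ref}(a). The near rows start in an interval of at most $H+1$ positions, so they cause $O((H/\ell)^2)$ cuts by Lemma~\ref{lem:meta}. Thus $\kappa=O(r+s_H+(H/\ell)^2)$.

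Every final segment is of one of three kinds. It is a mixed cell, or it is \emph{plain}, with a single label, or it is \emph{split}, meaning that its near rows have one label and its far rows another. A boundary with depth in $[\ell,H)$ lies at a cut or inside a split segment. It remains to bound the number $\beta$ of boundaries inside split segments.

Let $P$ be the set of adjacent pairs with different classes and depth in $[\ell,H)$. It contains all these $\beta$ boundaries. Define the \emph{shifted class} of row $i$ as the class of row $i+1$. Let $P'$ be the set of adjacent pairs with different shifted classes and depth in $[\ell+1,H+1)$. The class and the shifted class differ for at most two rows, which belong to at most four adjacent pairs. Hence
\[
|P'|\ge|P|-s_\ell-4.
\]

Now take $(i,j)\in P'$, with $i$ before $j$ in the sorted order. The rows $i+1$ and $j+1$ have the same label and are consecutive among the rows with that label. They have different classes, and they lie in the same bucket but in different cells. There are two cases.

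If they lie in the same segment, then it is neither a mixed cell nor split. So it is plain, the two rows are adjacent, and they form a pair of $P$ that is not counted in $\beta$.

Otherwise, $i+1$ is the last row with its label in its segment, and this segment is followed by a cut. Plain and split segments have at most two labels, so there are at most $2\kappa+2s_H$ such rows.

The two cases give
\[
|P'|\le|P|-\beta+2\kappa+2s_H.
\]
Comparing the two inequalities yields $\beta\le s_\ell+4+2\kappa+2s_H$.
\end{proof}

\begin{theorem}\label{thm:edit}
If $T'$ is obtained from $T$ by inserting or substituting one symbol, or by deleting a substring, then $r(T')=O(r\log n/\log r)$.
\end{theorem}
\begin{proof}
Put $k=\lceil\sqrt r\,\rceil\ge2$. By Lemma~\ref{lem:ref}(b), for each $t\ge0$ we can choose $\ell_t\in[k^t,2k^t)$ with $s_{\ell_t}\le2r$. Then $\ell_0=1$ and $\ell_t<\ell_{t+1}\le2k\ell_t$. By Lemma~\ref{lem:window}, $O(r)$ boundaries have depth in $[\ell_t,\ell_{t+1})$. At most $s_0\le r$ have depth zero. All depths are below $n$, so $O(\log n/\log r)$ values of $t$ suffice.
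\end{proof}

For large $r$, the same two levels give a stronger, additive bound.

\begin{theorem}\label{thm:add}
Under the assumptions of Theorem~\ref{thm:edit}, $r(T')\le r(T)+O(\sqrt n)$.
\end{theorem}
\begin{proof}
Call a boundary of depth $\lambda$ \emph{clean} if both its rows are $(\lambda+1)$-copied, and \emph{dirty} otherwise. At most four dirty boundaries have depth zero. A dirty boundary with depth in $[\ell,2\ell)$ contains one of the at most $2\ell+1$ rows that are not $2\ell$-copied. There are $O(\ell)$ such boundaries, and also $O(n/\ell)$ by Lemma~\ref{lem:meta}. Summing $\min\{\ell,n/\ell\}$ over the powers of two shows that the number $D$ of dirty boundaries is $O(\sqrt n)$.

All but at most $2D+2$ runs of $T'$ lie between two clean boundaries. From each such run, choose the row $i$ at the deeper of its two boundaries, and let $m_i$ be that depth plus one. Row $i$ is $m_i$-copied, and it differs from every row outside its run within the first $m_i$ symbols. By Lemma~\ref{lem:ref}(a), the chosen labels form at most $r(T)$ runs. Each omitted run accounts for at most two more, so $r(T')\le r(T)+4D+4$.
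\end{proof}

\section{Reversal and Reordering Upper Bound}\label{sec:rev}

Let $T$ be primitive, of length $n$, with $\sigma$ distinct symbols. We now need a reference that depends neither on the reading direction nor on the alphabet order.

A substring is \emph{right-special} if it is followed by at least two different symbols, and \emph{left-special} if it is preceded by at least two. A \emph{right extension} is a substring $Wd$, where $W$ is right-special and $d$ is a symbol. It is \emph{supermaximal} if it is not a proper suffix of another right extension. Left extensions $cW$ and their supermaximality are defined symmetrically. Special substrings are shorter than $n$, so every right (left) extension is a suffix (prefix) of a supermaximal one.

Our reference consists of the supermaximal extensions of both kinds. Their total number $\chi(T)$ is unchanged by reversal and by reordering. These objects come from the study of suffixient sets, where bounds like the following are known~\cite{Suff,NRU}. We include a proof for cyclic strings.

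\begin{lemma}\label{lem:chi}
$\chi(T)\le4(r(T)-1)$.
\end{lemma}
\begin{proof}
We show that each supermaximal extension is determined by its kind, a boundary, and one of the two rows of that boundary.

Let $Wd$ be a supermaximal right extension. Some row starting with $Wd$ is adjacent to a row starting with $Wd'$, for some $d'\ne d$. If both had label $c$, then $cWd$ would be a right extension. So they form a boundary with longest common prefix $W$.

Let $cW$ be a supermaximal left extension. The interval of $W$ contains a boundary with $c$ as one of its labels. If $W'$ is its longest common prefix, then $cW'$ is a left extension with prefix $cW$. Hence $W'=W$.
\end{proof}

Let $\occ(W)$ be the number of rows starting with $W$, and call $\lev(W)=\lfloor\log\occ(W)\rfloor$ the \emph{level} of $W$. We parse each reference string into phrases, starting a new phrase whenever the level of the part read so far drops. Right extensions are read backwards, omitting the last symbol, and left extensions forwards, omitting the first. The next proof charges every boundary of the BWT to one of these phrases. Charging to halvings is familiar from the analysis of irreducible LCP values~\cite{KMP,KK}.

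\begin{lemma}\label{lem:phrases}
If $\max\{1,\chi(T)\}\le y\le4n$, then $r(T)=O(y\log\frac{8\sigma n}{y})$.
\end{lemma}
\begin{proof}
Say that a symbol $c$ \emph{dominates} $W$ if $cW$ occurs and $\lev(cW)=\lev(W)$. This implies $\occ(cW)>\occ(W)/2$, so at most one symbol dominates $W$.

Consider the ordered trie of the rows, truncated to length $n$. Color each node with its dominating symbol if it has one, and with the color of its parent otherwise. An undominated root gets any color. Every leaf is colored with its label. The path between the two leaves of a boundary therefore contains an edge whose ends have different colors. Each edge lies on at most two paths between adjacent leaves, so it suffices to count these edges.

Let $(W,Wd)$ be such an edge. Some symbol $c$ dominates $Wd$ but not $W$. Put $t=\lev(cW)$, so that $t<\lev(W)$. We count the edges with a given $t$ in two cases.

Suppose first that $cW$ is right-special. Then $cWd$ is a suffix of a supermaximal right extension $Zd$, and $cW$ is the shortest suffix of $Z$ of level $t$. Thus $Zd$ and $t$ determine the edge, and there are at most $y$ such edges. Moreover, none of these strings $cW$ is a proper suffix of another, and each occurs at least $2^t$ times. So there are also at most $\sigma n/2^t$ such edges.

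Suppose now that $cW$ is not right-special. Then $\occ(cWd)=\occ(cW)$, and hence $\lev(Wd)=\lev(cWd)=t$. Since $\occ(cW)<\occ(W)$, the string $W$ is left-special, so $cW$ is a prefix of a supermaximal left extension $cZ$. If $Z=W$, then $cZ$ determines the edge, which gives at most $y$ edges over all $t$. Otherwise $Wd$ is the shortest prefix of $Z$ of level $t$, which gives at most $y$ edges for this $t$. None of these strings $Wd$ is a proper prefix of another, so there are also at most $n/2^t$ of them.

The total is at most $y+2\sum_{t\ge0}\min\{y,\sigma n/2^t\}=O(y\log\frac{8\sigma n}{y})$.
\end{proof}

Applying Lemma~\ref{lem:phrases} with $y=4r(T)$, as Lemma~\ref{lem:chi} allows, gives the next theorem. For a non-primitive string we apply it to the primitive root. We also use $\sigma\le r(T)$.

\begin{theorem}\label{thm:rev}
Let $T$ have length $n\ge2$, alphabet size $\sigma$, and $r$ runs. Under every order of the alphabet, both $T$ and $T^R$ have $O(r\log\frac{2\sigma n}{r})=O(r\log n)$ runs.
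\end{theorem}

In particular, every alphabet order is within a factor $O(\log n)$ of the best one, which is hard to find~\cite{BGT}. The next example shows that $\sigma$ cannot be removed from the bound. It uses the bit-reversal pattern known from lower bounds for search trees~\cite{Wilber}.

\begin{example}\label{ex:counter}
Fix integers $g\ge2$ and $m\ge2^g$. Let $\mathit{bin}(x)$ be the last $g$ bits of $x$, and put
\[
T=\Big(\prod_{x=0}^{m-1}\mathtt{a}_x\,\mathit{bin}(x)\,\mathtt{b}_x\Big)\,\$,
\]
where $\mathtt{a}_x$ and $\mathtt{b}_x$ are distinct new symbols. The $\mathtt{a}_x$ are consecutive in the alphabet order, and so are the $\mathtt{b}_x$. For a bit string $S$ with $0\le|S|<g$, the rows starting with $S$ followed by some $\mathtt{b}_x$ form an interval, sorted by $\mathtt{b}_x$. There are $2^g-1$ such intervals and $2m+1$ other rows.

If $\mathtt{b}_0<\mathtt{b}_1<\cdots$, then the labels alternate in each interval. This gives at least $\sum_{t<g}(m-2^t)\ge m(g-1)$ boundaries. If instead the $\mathtt{b}_x$ are ordered by the reverses of $\mathit{bin}(x)$, then each interval has at most two runs, and $r(T)\le4m$. Symmetrically, ordering the $\mathtt{a}_x$ by $\mathit{bin}(x)$ gives $r(T^R)\le4m$, whatever the order of the $\mathtt{b}_x$.

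So both reordering and reversal can turn $O(m)$ runs into $\Omega(mg)$ runs in a string of length $m(g+2)+1$. For $m=2^g$ the factor is $\Omega(g)$, whereas $\log(n/m)=O(\log g)$.
\end{example}

\section{Lower Bounds}\label{sec:lower}

We use codings of a rotation of $\{0,\ldots,N-1\}$, which are known to have few runs~\cite{FZ}. We place $k$ extra cuts so that one orbit approaches all of them, ever more closely, at each of many scales.

\begin{lemma}\label{lem:rot}
For all $k\ge1$ and $h\ge4$, there is a string $U$ of length at most $(16k+1)^h$ with the following properties. It has at most $k+5$ distinct symbols. Its smallest symbol $\$$ and its largest symbol $z$ occur once each. Both $U$ and $U^R$ have at most $k+5$ runs. If $z$ is replaced by a new symbol $z'$ that is smaller than all symbols except $\$$, then the resulting string $U'$ has at least $k\lfloor(h-2)/2\rfloor$ runs.
\end{lemma}
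\begin{proof}
Put $q_{-1}=0$, $q_0=1$, and $q_{j+1}=16kq_j+q_{j-1}$. Let $N=q_h$, $\alpha=q_{h-1}$, and $e_j=q_{h-1-j}$. The $q_j$ are the denominators of the convergents of $\alpha/N$. We use the following standard facts~\cite{Khinchin}: $\gcd(\alpha,N)=1$; $q_j\alpha\equiv(-1)^je_j\pmod N$; and, for $j<h$,
\begin{equation}\label{eq:best}
0<|t|<q_{j+1}\ \Longrightarrow\ t\alpha\text{ is at distance at least }e_j\text{ from every multiple of }N.
\end{equation}

\emph{The string.} For $1\le i\le k$ and $0\le j<h$, put $b_{i,j}=i$ for even $j$ and $b_{i,j}=4(k-i)+1$ for odd $j$. Let $c_i=\alpha\sum_jb_{i,j}q_j\bmod N$. The \emph{cuts}
\[
0,\ 1,\ \alpha,\ N-\alpha,\ N-1,\ c_1,\ldots,c_k
\]
divide $\{0,\ldots,N-1\}$ into intervals, each beginning at a cut. These intervals, in their natural order, are our symbols. Let $f(x)$ be the interval containing $x\bmod N$. Thus $\$=f(0)$ and $z=f(N-1)$ are singletons. The string $U$ is one period of $f(0)f(-\alpha)f(-2\alpha)\cdots$.

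We name by $x$ the row $f(x)f(x-\alpha)\cdots$, whose label is $f(x+\alpha)$. Since $\alpha$ is a cut, $x\mapsto(x-\alpha)\bmod N$ is increasing on each interval. The sorted order of the rows is therefore $0,1,\ldots,N-1$, and each symbol forms one run of the BWT. Since $N-\alpha$ is also a cut, the same holds for $U^R$.

\emph{The rows before $z$.} Let $\langle x\rangle$ be the residue of $x$ modulo $N$ in $[1,N]$, and put $y_t=(t\alpha-1)\bmod N$. No interval is longer than $N-\alpha$. Hence, for $0\le u<\alpha$,
\begin{equation}\label{eq:same}
f(y_t-u)=f(y_t)\iff u<\langle t\alpha-c\rangle\text{ for every cut }c.
\end{equation}
For $1\le a<N$, row $y_a$ starts with $S_a=f(y_a)\cdots f(y_1)$, followed by $z$. Let $L_a$ be the minimum of $\langle t\alpha-c\rangle$ over all $1\le t\le a$ and all cuts $c$. Note that $L_a\le\alpha$ and that $y_1=\alpha-1$ is the last element of its interval. By~\eqref{eq:same}, the rows starting with $S_a$ are exactly $y_a-u$ for $0\le u<L_a$.

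\emph{Close approaches.} Fix an even $j$ with $2\le j\le h-2$, and write $e=e_{j+1}$, so that $e_j\ge16ke$. Put $t_i=\sum_{j'\le j}b_{i,j'}q_{j'}$ and $D_i=\langle t_i\alpha-c_i\rangle$. All $b_{i,j'}$ are at most $4k$, so summing geometric series gives
\[
iq_j\le t_i\le(i+\tfrac12)q_j,\qquad |D_i-(4(k-i)+1)e|\le e/2.
\]
Thus $t_1<\cdots<t_k<q_{j+1}-1$. Also $D_i\le4ke$, $D_k\le3e/2$, and $D_{i'}\ge D_i+3e$ for $i'<i$.

Fix $i$ and put $a=t_i-1$. We claim that $L_a\ge D_i+3e$. Consider a cut $c$ and a time $t\in[1,a]$. If $c=c_{i'}$ and $t=t_{i'}$, then $i'<i$ and $\langle t\alpha-c\rangle=D_{i'}\ge D_i+3e$. If $c=c_{i'}$ and $t\ne t_{i'}$, then~\eqref{eq:best} gives $\langle t\alpha-c\rangle\ge e_j-D_{i'}\ge12ke$. For the other five cuts, \eqref{eq:best} gives at least $e_j-1$; in the exceptional case $c=\alpha$, $t=1$ the value is $N$. This proves the claim.

\emph{A boundary of depth $a$ in $U'$.} The same rows start with $S_a$ in $U$ and in $U'$. In $U'$ the first of them is $y_a$, since it continues with $z'$ and none of them continues with $\$$. Let $w=y_a-u$ be the second. The adjacent pair $(y_a,w)$ has depth $a$. If $u\ge D_i$, then its labels $f(y_{t_i})$ and $f(y_{t_i}-u)$ differ by~\eqref{eq:same}, and the pair is a boundary.

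Suppose that $u<D_i$, and let $v=y_a-L_a+1$. Then $w-v\ge L_a-D_i\ge3e$. Row $v$ precedes $w$ in $U$ but follows it in $U'$. This is possible only if $w$ has the symbol $z$ at their first mismatch. So $w=y_{a'}$ for some $a'>a$, and $v$ starts with $S_{a'}$, whence $L_{a'}>w-v\ge3e$. On the other hand, $(a'-a)\alpha\equiv-u\pmod N$ with $0<u<e_j$. By~\eqref{eq:best}, $a'\ge q_{j+1}>t_k$. Therefore $L_{a'}\le D_k\le3e/2$, a contradiction.

Different pairs $(i,j)$ give different depths $a$, so $U'$ has at least $k\lfloor(h-2)/2\rfloor$ boundaries.
\end{proof}

\begin{theorem}\label{thm:editlb}
There is a constant $r_0$ such that, for all $r_0\le r\le n$, some binary string of length at most $n$ has at most $r$ runs, while one substitution in it gives $\Omega(r\log n/\log r)$ runs.
\end{theorem}
\begin{proof}
Let $V$ be a string over $\{1,\ldots,m\}$, and encode each symbol $i$ as $\varphi(i)=01^i$. This encoding preserves the order of rows. The rows of $\varphi(V)$ starting with $0$ have label $1$. For $j\ge1$, the rows starting with $1^j0$ correspond, in order, to the rows of $V$ with label at least $j$. Their label is $0$ exactly when the label in $V$ is $j$. A boundary of $V$ with labels $j<j'$ survives in the interval of $1^j0$. Conversely, that interval has at most one run more than twice the number of runs of $j$ in $V$. Hence
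\[
r(V)\le r(\varphi(V))\le2r(V)+m+1.
\]

Take $U$ from Lemma~\ref{lem:rot}. Number $\$$ as $1$, $z'$ as $2$, $z$ as $k+9$, and the other symbols in order within $[3,k+5]$. Then $\varphi(U)$ has at most $3k+20$ runs and length at most $(k+10)(16k+1)^h$. Changing the third $1$ of $\varphi(z)$ to $0$ gives $\varphi(V)$, where $V$ is $U$ with $z$ replaced by the two symbols $z'$ and $k+6$. Apart from one extra row, $V$ has the row order of $U'$, so $r(\varphi(V))\ge r(V)\ge k\lfloor(h-2)/2\rfloor$.

Choose $k=\lfloor(r-20)/3\rfloor$, and choose $h$ as large as the length allows. If $h\ge4$, we are done. Otherwise $\log n=O(\log r)$, and $\Omega(r)$ runs suffice. In that case take a binary de Bruijn string of order $p=\lfloor\log r\rfloor$, which has length $2^p\le r$. After any substitution it has $s_{p-1}\ge2^{p-1}-p$, and hence $\Omega(r)$ runs by~\eqref{eq:s}.
\end{proof}

The string $U$ itself contains a sentinel, so Lemma~\ref{lem:rot} gives the same growth under the sentinel convention, over a larger alphabet. It also handles the other two edits: we can insert $z'$ before $z$, or start with $zz'$ in place of $z$ and delete $z$.

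\begin{theorem}\label{thm:revlb}
There is a constant $r_0$ such that, for all $r_0\le r\le n$, some string of length at most $n$ has at most $r$ runs, while its reverse has $\Omega(\min\{n,r\log n\})$ runs. The same holds for alphabet reordering in place of reversal.
\end{theorem}
\begin{proof}
For $r>\sqrt n$, use Example~\ref{ex:counter} with $m=\lfloor r/10\rfloor$ and $g=\min\{\lfloor\log m\rfloor,\lfloor n/m\rfloor-3\}$.

For $r\le\sqrt n$, take $U$ from Lemma~\ref{lem:rot} with $k=1$. It has $O(1)$ runs, and moving $z$ to just above $\$$ in the alphabet order gives $\Omega(h)$ runs. For reversal, let $V$ be $U$ with $z$ replaced by $z'z$. Comparisons of rows of $V$ reach $z'$ before $z$, so $V$ is ordered like $U'$, up to one extra row, and $r(V)=\Omega(h)$. Comparisons in $V^R$ reach $z$ first, so $V^R$ is ordered like $U^R$, up to one extra row, and $r(V^R)=O(1)$.

Concatenate $m$ copies of $U$, or of $V$, over disjoint alphabets, each rotated to end with its own sentinel. Make the $m$ sentinels the smallest symbols, and keep the other symbols of each copy consecutive in the order. In either reading direction, two rows from one copy differ no later than when the first of them reaches a sentinel. They are thus ordered as in a single copy, and the numbers of runs add up to within $O(m)$. Taking $m=\Theta(r)$ sufficiently small and $h=\Theta(\log(n/m))=\Theta(\log n)$ proves both claims.
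\end{proof}

\end{document}
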